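\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumitem}
\usepackage[left=3.3cm,right=3.3cm,top=3.25cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Fb}{\overline{\mathscr{F}}}
\newcommand{\Leb}{\mathscr{L}^{n}}
\newcommand{\Haus}{\mathscr{H}^{n-1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ball}{\mathrm{B}}
\newcommand{\sobo}{\mathrm{W}}
\newcommand{\lebe}{\mathrm{L}}
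\newcommand{\hold}{\mathrm{C}}
\newcommand{\bv}{\mathrm{BV}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Relaxed minimizers and energy comparison]{A short proof of partial regularity for relaxed minimizers of quasiconvex functionals of $(p,q)$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partial regularity, quasiconvexity, $(p,q)$-growth, signed integrands, relaxed minimizers, functions of bounded variation.}

\begin{abstract}
We give a short proof of the theorem of \textsc{Gmeineder \& Kristensen} on the $\hold^{\infty}$-partial regularity of relaxed minimizers of strongly quasiconvex functionals
\begin{align*}
\F[u;\Omega]:=\int_{\Omega}F(\nabla u)\dif x,\qquad u\colon\Omega\to\R^{N}.
\end{align*}
One argument covers all exponents $1\leq p\leq q<\frac{np}{n-1}$ with $q\leq p+1$, including signed integrands and the $\bv$-case $p=1$.

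The excess decay comes from a single comparison of energies across one sphere, carried out on a generating sequence. We need no Caccioppoli inequality, no harmonic approximation lemma and no additivity or representation of the relaxed functional. The Euler-Lagrange system is obtained as a by-product of the decay.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Aim and scope}
Let $n\geq2$, $N\geq1$ and let $\Omega\subset\R^{n}$ be open and bounded. We consider variational integrals
\begin{align}\label{eq:functional}
\F[u;\Omega]:=\int_{\Omega}F(\nabla u)\dif x,\qquad u\colon\Omega\to\R^{N}.
\end{align}
An integrand $F\in\hold(\R^{N\times n})$ is \emph{quasiconvex at} $A\in\R^{N\times n}$ if
\begin{align}\label{eq:qc}
\int_{\ball_{1}(0)}F(A+\nabla\varphi)-F(A)\dif x\geq0\qquad\text{for all }\varphi\in\hold_{c}^{\infty}(\ball_{1}(0);\R^{N}).
\end{align}
Under standard growth conditions, minimizers of smooth and strongly quasiconvex integrals are smooth outside a closed null set. This goes back to \textsc{Evans}~\cite{Ev} and \textsc{Acerbi \& Fusco}~\cite{AF}; for subquadratic growth see \cite{CFM}, and for linear growth see \cite{GK1}.

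For problems of $(p,q)$-growth, the integral \eqref{eq:functional} is naturally defined on $\sobo^{1,q}$, while minimizing sequences are only bounded in $\sobo^{1,p}$. One therefore minimizes a relaxed functional, whose theory in the range $q<\frac{np}{n-1}$ was developed by \textsc{Fonseca \& Mal\'y}~\cite{FM}. \textsc{Schmidt}~\cite{Sch} proved partial regularity of its minimizers for non-negative integrands and $1<p\leq q<p+\frac{\min\{2,p\}}{2n}$. \textsc{Gmeineder \& Kristensen}~\cite{GK} reached the range
\begin{align}\label{eq:GKrange}
1\leq p\leq q<\min\Big\{\frac{np}{n-1},\,p+1\Big\},
\end{align}
and also allowed $F$ to be unbounded below. For a recent application of their theorem, see \cite{BGS}.

The proof in \cite{GK} is long, mainly because it first builds a local theory of the relaxed functional and then transfers the classical regularity scheme to it. The aim of this paper is to prove the same theorem without either step. Apart from standard facts on Sobolev and $\bv$-functions, we only use the rank-one convexity of quasiconvex functions and classical Schauder-Campanato theory.

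\subsection{Relaxed functionals and notions of minimality}
Put $\X^{1}:=\bv$ and $\X^{p}:=\sobo^{1,p}$ for $p>1$; the target space $\R^{N}$ is usually suppressed. Let $\omega\subset\R^{n}$ be open and bounded with Lipschitz boundary, let $g\in\sobo^{1,q}(\omega)$ and write $\sobo_{g}^{1,q}(\omega):=g+\sobo_{0}^{1,q}(\omega)$. For $w\in\X^{p}(\omega)$ we set, with $\inf\emptyset=\infty$,
\begin{align}\label{eq:relaxed}
\Fb_{g}[w;\omega]:=\inf\left\{\liminf_{j\to\infty}\F[w_{j};\omega]\colon\begin{array}{c}(w_{j})\subset\sobo_{g}^{1,q}(\omega),\ w_{j}\to w\text{ in }\lebe^{1}(\omega),\\ \sup_{j}\|\nabla w_{j}\|_{\lebe^{p}(\omega)}<\infty\end{array}\right\}.
\end{align}
This is the functional denoted in \cite[\S1.2]{GK} by $\Fb{}_{g}^{*}$ if $p=1$ and by $\Fb_{g}$ if $p>1$. There, all maps are extended to a larger domain by a fixed extension of $g$, and the energy of this extension is subtracted. The convergence in \eqref{eq:relaxed} is equivalent to weak*-convergence in $\bv$, respectively weak convergence in $\sobo^{1,p}$, of the extended maps.

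\begin{definition}[Local minimality]\label{def:min}
A map $u\in\X_{\loc}^{p}(\Omega)$ is a \emph{local minimizer of $\Fb$ for compactly supported variations} if the following holds. For each $x_{0}\in\Omega$ there are an open Lipschitz neighbourhood $\omega\Subset\Omega$ of $x_{0}$ and a map $g\in\sobo^{1,q}(\omega)$ with the same trace on $\partial\omega$ as $u|_{\omega}$ such that $\Fb_{g}[u;\omega]<\infty$ and
\begin{align}\label{eq:min}
\Fb_{g}[u;\omega]\leq\Fb_{g}[w;\omega]\qquad\text{for all }w\in\X^{p}(\omega)\text{ with }\operatorname{spt}(u-w)\Subset\omega.
\end{align}
\end{definition}

\section{Main results}
Let $V_{p}(z):=(1+|z|^{2})^{p/2}-1$. As in \cite{GK}, the hypotheses on $F\colon\R^{N\times n}\to\R$ are:
\begin{enumerate}[label={\rm(H\arabic*)}]
\item\label{H1} $|F(z)|\leq L(1+|z|^{q})$ for some $L>0$ and all $z\in\R^{N\times n}$.
\item\label{H2} For each $m>0$ there is $\ell_{m}>0$ such that $F-\ell_{m}V_{p}$ is quasiconvex at every $A$ with $|A|\leq m$.
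\item\label{H3} $F\in\hold^{\infty}(\R^{N\times n})$.
\end{enumerate}
We put $\Lambda_{M}:=\max_{|z|\leq M+3}(|F''(z)|+|F'''(z)|)$. For $u\in\X^{p}_{\loc}(\Omega)$, let $Du=\nabla u\,\Leb+D^{s}u$ be the Lebesgue decomposition of $Du$, so that $D^{s}u=0$ if $p>1$. For $\ball=\ball_{r}(x_{0})\Subset\Omega$ we write $(Du)_{\ball}:=Du(\ball)/\Leb(\ball)$ and
\begin{align*}
\mathbf{E}_{p}[u;x_{0},r]:=\fint_{\ball}|\nabla u-(Du)_{\ball}|^{p}\dif x+\frac{|D^{s}u|(\ball)}{\Leb(\ball)}.
\end{align*}
Finally, $\Sigma_{u}$ is the set of points of $\Omega$ that have no neighbourhood in which $u$ is of class $\hold^{\infty}$. The following are Theorems~2.1 and~2.2 of \cite{GK}.

\begin{theorem}[$\varepsilon$-regularity, $p=1$]\label{thm:1}
Let $1=p\leq q<\frac{n}{n-1}$ and let $F$ satisfy \ref{H1}--\ref{H3}. For every $M>0$ there is $\varepsilon_{M}=\varepsilon_{M}(n,N,q,L,M,\ell_{M},\Lambda_{M})>0$ with the following property. Let $u$ be a local minimizer of $\Fb$ for compactly supported variations and let $x_{0}\in\Omega$. Then there is $R_{0}\in(0,\dist(x_{0},\partial\Omega))$ such that, whenever $0<R<R_{0}$ and
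\begin{align}\label{eq:small}
|(Du)_{\ball_{R}(x_{0})}|<M,\qquad\mathbf{E}_{p}[u;x_{0},R]<\varepsilon_{M},
\end{align}
we have $u\in\hold^{\infty}(\ball_{R/2}(x_{0});\R^{N})$. Moreover, the relatively closed set $\Sigma_{u}$ is given by
\begin{align}\label{eq:sing}
\Sigma_{u}=\Big\{x\in\Omega\colon\liminf_{r\searrow0}\mathbf{E}_{p}[u;x,r]>0\Big\}\cup\Big\{x\in\Omega\colon\limsup_{r\searrow0}|(Du)_{\ball_{r}(x)}|=\infty\Big\},
\end{align}
and $\Leb(\Sigma_{u})=0$.
\end{theorem}

\begin{theorem}[$\varepsilon$-regularity, $p>1$]\label{thm:2}
Let $1<p\leq q<\frac{np}{n-1}$ with $q\leq p+1$, and let $F$ satisfy \ref{H1}--\ref{H3}. Then all conclusions of Theorem~\ref{thm:1} hold, with $\varepsilon_{M}$ also depending on $p$.
\end{theorem}

The two theorems are proved simultaneously; note that $q<p+1$ is automatic in Theorem~\ref{thm:1}. The endpoint $q=p+1$ lies outside \eqref{eq:GKrange}, but its admissibility is already remarked on in \cite[\S2]{GK}.

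\begin{remark}[On the constants]
The bound $\Lambda_{M}$ is not listed among the parameters of $\varepsilon_{M}$ in \cite{GK}. It is implicit there, through the estimates for linearised integrands, and some dependence of this kind is unavoidable. Indeed, in suitable dimensions there is a smooth, uniformly convex $F$ with bounded $F''$ and a one-homogeneous Lipschitz minimizer $u\notin\hold^{1}$; see \cite{Ne,HLN}. Normalise $F(0)=0$, $F'(0)=0$. Then $\lambda u$ is a minimizer for $\lambda^{2}F(\cdot/\lambda)$, which satisfies \ref{H1} and \ref{H2} for $p=q=2$ with constants independent of $\lambda$. Yet $\lambda u$ satisfies \eqref{eq:small} at the origin for all $R$ once $\lambda$ is small.
\end{remark}

\subsection{Comparison with earlier proofs}
The only proof of these theorems known to us is the original one in \cite{GK}, whose section numbers we quote from the arXiv version. It uses a Whitney-type operator and Fubini-type theorems (\S4), the good generation theorem (\S5), additivity of $\Fb$ (\S6), a Mazur-type lemma leading to the Euler-Lagrange system (\S8), and a Caccioppoli inequality obtained by hole-filling (\S9). It concludes with a duality estimate if $p=1$ and with the harmonic approximation lemma if $p>1$ (\S10). Here all of this is replaced by Lemmas~\ref{lem:layer} and~\ref{lem:almost}, Proposition~\ref{prop:compare} and Corollary~\ref{cor:decay}.

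Several of our tools have clear precedents. Mollification with a variable radius, and the layer estimate behind the exponent $\frac{np}{n-1}$, are due to \textsc{Fonseca \& Mal\'y}~\cite{FM}; operators of this type are also central in \cite{Sch,GK}. Smoothing at a scale that is a small power of the excess goes back to \textsc{Schoen \& Simon}~\cite{SS}, and was used for convex functionals by \textsc{Anzellotti \& Giaquinta}~\cite{AG}. Expanding a quasiconvex energy around a smooth extremal is the idea of \textsc{Zhang}'s sufficiency theorem~\cite{Zh}; see also \cite{CC}. A superlinear bound for the distance to a harmonic map, though not for the gradients, is a key step in \cite{GK1,GK}. Under standard growth, \textsc{Evans \& Gariepy}~\cite{EG} avoided the Caccioppoli inequality by a blow-up argument.

\subsection{Main points and novelties}
The simplification rests on three observations.

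\subsubsection{The relaxed functional is used only once.}
Minimality yields a generating sequence $(u_{j})\subset\sobo^{1,q}$ which minimizes $\F$ up to errors $\delta_{j}\to0$. All competitors are built from $u_{j}$ and keep its own trace, so generating sequences with prescribed traces on spheres are never needed.

\subsubsection{One corrector serves two purposes.}
Let $h$ solve the linearised system in a ball, with mollified boundary values of $u$. On a good sphere, the mismatch between $u_{j}$ and $h$ is the trace of a map $\xi_{j}$ whose $q$-energy is much smaller than the excess. Inside the sphere, $\xi_{j}$ turns $h$ into a competitor for $u_{j}$. Outside, it turns $u_{j}-h$ into a test map for quasiconvexity. The two resulting inequalities involve $F(\nabla u_{j})$ on exactly the same ball and with opposite signs. Hence the sign of $F$ is irrelevant, and there is no annulus to be treated by hole-filling.

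\subsubsection{The Euler-Lagrange system comes last.}
The comparison bounds $Du-\nabla h$ by a superlinear power of the excess. After iteration, this gain forces the mollifications of $\di F'(\nabla u)$ to tend to zero, which is all that is needed to pass from $\hold^{1,\alpha}$ to $\hold^{\infty}$.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} records the classical facts that we use. The correctors are constructed in Section~\ref{sec:layer} and the almost minimizing sequence in Section~\ref{sec:almost}. Section~\ref{sec:lin} contains estimates for linearised integrands. The energy comparison and the proof of Theorems~\ref{thm:1} and~\ref{thm:2} are given in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}
\subsection{General notation}
From now on, $1\leq p\leq q<\frac{np}{n-1}$ and $q\leq p+1$, the integrand $F$ satisfies \ref{H1}--\ref{H3}, and $M>0$ is fixed. We abbreviate $V:=V_{p}$ and $\ball_{r}:=\ball_{r}(0)$, and also apply $V$ and $V_{q}$ to scalars. The letter $c$ denotes constants that depend at most on the \emph{data} $n,N,p,q,L,M,\ell_{M},\Lambda_{M}$. We fix an even, non-negative $\eta\in\hold_{c}^{\infty}(\ball_{1})$ with integral one and put $\eta_{r}:=r^{-n}\eta(\cdot/r)$.

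\subsection{Reference integrand estimates}
The function $V$ is convex. It is comparable to $|z|^{2}$ for $|z|\leq1$ and to $|z|^{p}$ for $|z|\geq1$, and likewise for $V_{q}$. Distinguishing these two cases gives
\begin{gather}
V(z+z')\leq c\,(V(z)+V(z')),\qquad V_{q}(z+z')\leq c\,(V_{q}(z)+V_{q}(z')),\label{eq:V1}\\
V\leq V_{q}\leq c\,(V+V^{q/p}),\label{eq:V2}\\
s|z|\leq c\,(s^{2}+V(z))\qquad\text{for }0\leq s\leq1.\label{eq:V3}
\end{gather}
Let $\mu=f\Leb+\mu^{s}$ be a matrix-valued measure, where $\mu^{s}=0$ and $f\in\lebe^{p}$ if $p>1$. We define the measure $V(\mu):=V(f)\Leb+|\mu^{s}|$, and identify functions with their multiples of $\Leb$. The inequalities \eqref{eq:V1} for $V$ and \eqref{eq:V3} carry over to such measures. Taking $s=\sqrt{E}$ in \eqref{eq:V3}, we find on any ball $\ball$ that
\begin{align}\label{eq:sqrt}
\fint_{\ball}V(\mu)\leq CE,\quad0<E\leq1\qquad\Longrightarrow\qquad\fint_{\ball}|\mu|\leq c\,(1+C)\sqrt{E}.
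\end{align}
We also use Jensen's inequality $V(\fint_{\ball}|\mu|)\leq\fint_{\ball}V(\mu)$ and lower semicontinuity \cite[Thm.~2.34]{AFP}: if $(w_{j})$ is bounded in $\sobo^{1,p}(\ball)$ and $w_{j}\to w$ in $\lebe^{1}(\ball)$, then $w\in\X^{p}(\ball)$ and
\begin{align}\label{eq:lsc}
\int_{\ball}V(Dw)\leq\liminf_{j\to\infty}\int_{\ball}V(\nabla w_{j})\dif x.
\end{align}

\subsection{Semiconvexity and Legendre-Hadamard elliptic systems}
By \ref{H1}, scaling and density, the quasiconvexity inequality for $F-\ell_{m}V$ holds for all test maps $\varphi\in\sobo_{0}^{1,q}(\ball)$ on any ball $\ball$. Since $V$ is convex, $F$ itself is quasiconvex, hence rank-one convex. For every matrix unit $e$ and $\tau=1+|z|$ we thus have $|\langle F'(z),e\rangle|\leq\tau^{-1}\max_{\pm}(F(z\pm\tau e)-F(z))$, and \ref{H1} gives
\begin{align}\label{eq:Fprime}
|F'(z)|\leq c\,(1+|z|^{q-1})\qquad\text{for all }z\in\R^{N\times n}.
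\end{align}
A symmetric linear map $\A$ on $\R^{N\times n}$ is \emph{$\ell$-elliptic}, where $\ell>0$, if $\langle\A(a\otimes b),a\otimes b\rangle\geq\ell|a|^{2}|b|^{2}$ for all $a\in\R^{N}$, $b\in\R^{n}$. This is equivalent to $\int\langle\A\nabla\varphi,\nabla\varphi\rangle\dif x\geq\ell\int|\nabla\varphi|^{2}\dif x$ for all $\varphi\in\hold_{c}^{\infty}(\ball_{1})$. A smooth map $h$ is \emph{$\A$-harmonic} if $\di(\A\nabla h)=0$.

The next lemma is classical. Part (a) is the global Schauder estimate, and (c) follows from difference quotients and interior Schauder estimates; see \cite[Chs.~3--5]{GM}. For (b), see \cite[Prop.~2.10]{CFM}.

\begin{lemma}\label{lem:linear}
Let $\A$ be $\ell$-elliptic with $|\A|\leq\Lambda$. There is $C=C(n,N,\ell,\Lambda)$ such that \emph{(a)} and \emph{(b)} below hold.
\begin{enumerate}
\item If $\frac12\leq t\leq1$ and $f\in\hold^{\infty}(\overline{\ball}_{t})$, there is an $\A$-harmonic $h\in\hold^{\infty}(\overline{\ball}_{t})$ with $h=f$ on $\partial\ball_{t}$ and $\|\nabla h\|_{\lebe^{\infty}(\ball_{t})}\leq C\|\nabla f\|_{\hold^{1}(\overline{\ball}_{t})}$.
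\item If $h$ is $\A$-harmonic on $\ball_{r}(x)$, then $\sup_{\ball_{r/2}(x)}(|\nabla h|+r|\nabla^{2}h|)\leq C\fint_{\ball_{r}(x)}|\nabla h|\dif y$.
\item Let $0<\alpha<1$ and let $u\in\hold_{\loc}^{1,\alpha}(\ball)$ be a weak solution of $\di F'(\nabla u)=0$ in a ball $\ball$. If $F''(\nabla u(x))$ is $\ell$-elliptic for all $x\in\ball$, then $u\in\hold^{\infty}(\ball)$.
\end{enumerate}
\end{lemma}

\section{A trace-preserving operator and correctors of small energy}\label{sec:layer}
This section contains the only use of the condition $q<\frac{np}{n-1}$. It allows us to fix $\sigma>0$ so small that
\begin{align}\label{eq:gamma}
\gamma:=(n-1)\Big(\frac{q}{p}-1\Big)+\sigma\frac{q}{p}<1.
\end{align}
In particular, $0<\sigma\leq\gamma<1$. The point of the next lemma is that the bound \eqref{eq:corrector} involves only the limit map.

\begin{lemma}[Correctors]\label{lem:layer}
Let $(v_{j})\subset\sobo^{1,q}(\ball_{1})$ be bounded in $\sobo^{1,p}(\ball_{1})$ and converge to $v$ in $\lebe^{1}(\ball_{1})$. Suppose that $\fint_{\ball_{1}}V(Dv)\leq E\leq1$, and let $0<\rho\leq\frac{1}{16}$. Then there are $t\in(\frac12,\frac34)$ and, after passing to a subsequence, maps $\xi_{j}\in\sobo_{0}^{1,q}(\ball_{1})$ such that $\xi_{j}=v_{j}-\eta_{\rho}*v$ on $\partial\ball_{t}$ in the sense of traces, and
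\begin{align}\label{eq:corrector}
\limsup_{j\to\infty}\int_{\ball_{1}}V_{q}(\nabla\xi_{j})\dif x\leq c\,\rho^{1-\gamma}E.
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1. Choice of the sphere.} For $w\in\X^{p}(\ball_{1})$, put $\mu_{w}:=V(Dw)$ and
\begin{align*}
K_{w}(t):=\int_{\ball_{1}}\big||x|-t\big|^{\sigma-1}\dif\mu_{w}(x).
\end{align*}
By Fubini's theorem, $\int_{1/2}^{3/4}K_{w}(t)\dif t\leq\frac{2}{\sigma}\mu_{w}(\ball_{1})$. Hence $K_{v}(t)\leq cE$ on a set of positive measure in $(\frac12,\frac34)$, and by Fatou's lemma $\liminf_{j}K_{v_{j}}(t)<\infty$ for almost every $t$. We fix $t$ and a subsequence such that
\begin{align}\label{eq:good}
K_{v}(t)\leq cE,\qquad\sup_{j}K_{v_{j}}(t)<\infty.
\end{align}
For the layers $U_{\tau}:=\{x\in\ball_{1}\colon||x|-t|<\tau\}$, the definition of $K_{w}$ gives
\begin{align}\label{eq:layermass}
\mu_{w}(U_{\tau})\leq K_{w}(t)\,\tau^{1-\sigma}\qquad\text{for all }\tau>0.
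\end{align}

\emph{Step 2. The operator.} For $x\in\ball_{15/16}$ and $0\leq r\leq\rho$, let
\begin{gather*}
\widehat{w}(x,r):=\int_{\ball_{1}}\eta(y)\,w(x+ry)\dif y,\\
d(x):=\min\big\{\rho,\tfrac12\big||x|-t\big|\big\},\qquad Tw(x):=\widehat{w}(x,d(x)).
\end{gather*}
Thus $Tw=\eta_{\rho}*w$ outside $U_{2\rho}$, and $U_{2\rho}\subset\ball_{7/8}$. Since $d$ is $\frac12$-Lipschitz, the maps $x\mapsto x+d(x)y$ with $|y|<1$ are uniformly bi-Lipschitz from $\ball_{15/16}$ into $\ball_{1}$. By Minkowski's inequality, $T$ is therefore bounded from $\sobo^{1,q}(\ball_{1})$ to $\sobo^{1,q}(\ball_{15/16})$. For smooth $w$ we have $Tw=w$ on $\partial\ball_{t}$. By density, $Tw$ and $w$ have the same trace on $\partial\ball_{t}$ for all $w\in\sobo^{1,q}(\ball_{1})$.

For $w\in\X^{p}(\ball_{1})$, the map $\widehat{w}$ is smooth in $(x,r)$ for $r>0$. Placing the derivatives on $w$ or on the kernel, we get
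\begin{align}\label{eq:kernel}
|\nabla_{x,r}\widehat{w}(x,r)|\leq c\fint_{\ball_{r}(x)}|Dw|,\qquad|\widehat{w}(x,r)|+|\nabla_{x,r}\widehat{w}(x,r)|\leq c\,r^{-n-1}\|w\|_{\lebe^{1}(\ball_{1})}.
\end{align}
Off $\partial\ball_{t}$, the map $Tw$ is locally Lipschitz, and $|\nabla Tw(x)|\leq c\,|\nabla_{x,r}\widehat{w}(x,d(x))|$ almost everywhere.

\emph{Step 3. The layer estimate.} Let $w\in\X^{p}(\ball_{1})$ with $K:=K_{w}(t)<\infty$. We claim that
\begin{align}\label{eq:layer}
\int_{U_{\tau}}V_{q}(\nabla Tw)+V_{q}(\nabla(\eta_{\rho}*w))\dif x\leq c\,(K+K^{q/p})\,\tau^{1-\gamma}\qquad\text{for }0<\tau\leq2\rho.
\end{align}
Put $f_{r}(x):=r^{-n}\mu_{w}(\ball_{r}(x))$. By \eqref{eq:kernel}, Jensen's inequality, \eqref{eq:V1} and \eqref{eq:V2},
\begin{align*}
V_{q}(\nabla_{x,r}\widehat{w}(x,r))\leq c\,\big(f_{r}(x)+f_{r}(x)^{q/p}\big).
\end{align*}
Let $0<\frac12|a|\leq r\leq\rho$ and $S:=\partial\ball_{t+a}$. For $x\in S$ we have $\ball_{r}(x)\subset U_{3r}$. Using \eqref{eq:layermass}, Fubini's theorem and $\Haus(S\cap\ball_{r}(y))\leq cr^{n-1}$, we obtain
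\begin{align*}
\sup_{S}f_{r}\leq cKr^{1-n-\sigma},\qquad\int_{S}f_{r}\dif\Haus\leq\frac{c}{r}\,\mu_{w}(U_{3r})\leq cKr^{-\sigma}.
\end{align*}
Since $(n-1+\sigma)(\frac{q}{p}-1)+\sigma=\gamma$, it follows that
\begin{align*}
\int_{S}f_{r}+f_{r}^{q/p}\dif\Haus\leq c\,(K+K^{q/p})\,r^{-\gamma}\leq c\,(K+K^{q/p})\,|a|^{-\gamma}.
\end{align*}
We use this with $r=\frac12|a|$, which is the value of $d$ on $S$, and with $r=\rho$. Integration over $|a|<\tau$ then gives \eqref{eq:layer}, because $\gamma<1$.

\emph{Step 4. Conclusion.} Fix $\chi\in\hold_{c}^{\infty}(\ball_{15/16})$ with $\chi=1$ on $\ball_{7/8}$ and define
\begin{align*}
\xi_{j}:=\chi\,(Tv_{j}-\eta_{\rho}*v),\qquad\xi:=\chi\,(Tv-\eta_{\rho}*v).
\end{align*}
By Step 2, $\xi_{j}$ belongs to $\sobo_{0}^{1,q}(\ball_{1})$ and has the required trace on $\partial\ball_{t}$, while $\xi=0$ outside $U_{2\rho}$. Let $0<\tau<2\rho$. Outside $U_{\tau}$ we have $d\geq\frac{\tau}{2}$, so the second estimate in \eqref{eq:kernel} shows that $\nabla\xi_{j}\to\nabla\xi$ in $\lebe^{\infty}(\ball_{1}\setminus U_{\tau})$. By \eqref{eq:layer} and \eqref{eq:good},
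\begin{align*}
\lim_{j\to\infty}\int_{\ball_{1}\setminus U_{\tau}}V_{q}(\nabla\xi_{j})\dif x=\int_{U_{2\rho}\setminus U_{\tau}}V_{q}(\nabla\xi)\dif x\leq c\,(E+E^{q/p})\rho^{1-\gamma}\leq c\,\rho^{1-\gamma}E.
\end{align*}
The same two estimates, applied to $v_{j}$ and $v$, give $\int_{U_{\tau}}V_{q}(\nabla\xi_{j})\dif x\leq C\tau^{1-\gamma}$ with $C$ independent of $j$ and $\tau$. Letting $\tau\searrow0$ proves \eqref{eq:corrector}.
\end{proof}

\section{Almost minimality of generating sequences}\label{sec:almost}
The only consequence of Definition~\ref{def:min} that we need is the following property.

\begin{definition}\label{def:limit}
A map $u\in\X^{p}(\ball)$ is a \emph{limit of almost minimizers} on the ball $\ball$ if there are numbers $\delta_{j}\to0$ and maps $u_{j}\in\sobo^{1,q}(\ball)$, bounded in $\sobo^{1,p}(\ball)$, such that $u_{j}\to u$ in $\lebe^{1}(\ball)$ and
\begin{align}\label{eq:almost}
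\F[u_{j};\ball]\leq\F[u_{j}+\varphi;\ball]+\delta_{j}\qquad\text{for all }\varphi\in\sobo_{0}^{1,q}(\ball).
\end{align}
\end{definition}

This property passes to every ball contained in $\ball$, and is preserved by the rescaling $u\mapsto r^{-1}u(x+r\,\cdot)$.

\begin{lemma}\label{lem:almost}
Let $u$ and $\omega$ be as in Definition~\ref{def:min}. Then $u$ is a limit of almost minimizers on every ball $\ball\Subset\omega$.
\end{lemma}

\begin{proof}
Extend $g$ to a map in $\sobo_{0}^{1,q}(\ball')$, where $\ball'\Supset\omega$ is a ball, and extend each $w\in\sobo_{g}^{1,q}(\omega)$ by $g$. Then \ref{H2} at $A=0$ gives
\begin{align*}
\ell_{1}\int_{\omega}V(\nabla w)\dif x\leq\F[w;\omega]+C\qquad\text{for all }w\in\sobo_{g}^{1,q}(\omega),
\end{align*}
with $C$ independent of $w$. So $\F[-;\omega]$ is bounded below on $\sobo_{g}^{1,q}(\omega)$, and its sublevel sets in this class are bounded in $\sobo^{1,p}(\omega)$. In particular, $m:=\Fb_{g}[u;\omega]$ is finite.

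By \eqref{eq:relaxed}, there are $u_{j}\in\sobo_{g}^{1,q}(\omega)$ with $\|u_{j}-u\|_{\lebe^{1}(\omega)}<\frac1j$ and $\F[u_{j};\omega]<m+\frac1j$. They are bounded in $\sobo^{1,p}(\omega)$, and \eqref{eq:almost} holds with
\begin{align*}
\delta_{j}:=\F[u_{j};\omega]-m_{j}\geq0,\qquad m_{j}:=\inf\big\{\F[u_{j}+\varphi;\omega]\colon\varphi\in\sobo_{0}^{1,q}(\ball)\big\}.
\end{align*}
Choose $w_{j}\in u_{j}+\sobo_{0}^{1,q}(\ball)$ with $\F[w_{j};\omega]<m_{j}+\frac1j<m+\frac2j$. Then $(w_{j})$ is bounded in $\sobo^{1,p}(\omega)$, so a subsequence converges in $\lebe^{1}(\omega)$ to some $w\in\X^{p}(\omega)$, and $w=u$ outside $\ball$. Along this subsequence, \eqref{eq:min} yields
\begin{align*}
m\leq\Fb_{g}[w;\omega]\leq\liminf_{j\to\infty}\F[w_{j};\omega]\leq\liminf_{j\to\infty}m_{j}.
\end{align*}
As $\delta_{j}<m+\frac1j-m_{j}$, we conclude that $\delta_{j}\to0$.
\end{proof}

\section{Estimates for linearisations}\label{sec:lin}
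For $A\in\R^{N\times n}$, let
\begin{align*}
F_{A}(z):=F(A+z)-F(A)-\langle F'(A),z\rangle.
\end{align*}
Estimates like (a), (b) and (d) below are standard; compare \cite[\S7]{GK}. The condition $q\leq p+1$ enters the paper only through (b).

\begin{lemma}\label{lem:shift}
There are $\ell>0$ and $\kappa\in(0,1]$, depending only on the data, such that the following hold for all $z\in\R^{N\times n}$ and $|A|,|A'|\leq M+2$:
\begin{enumerate}
\item $|F_{A}(z)|\leq c\,V_{q}(z)$.
\item $|F'(A+z)-F'(A)-F''(A)z|\leq c\,V(z)$.
\item $|F_{A}(z)-F_{A'}(z)|\leq c\,|A-A'|\,V(z)$.
\item If $|A|\leq M+\kappa$, then $F''(A)$ is $\ell$-elliptic and
\begin{align}\label{eq:sqc}
\ell\int_{\ball_{1}}V(\nabla\varphi)\dif x\leq\int_{\ball_{1}}F_{A}(\nabla\varphi)\dif x\qquad\text{for all }\varphi\in\sobo_{0}^{1,q}(\ball_{1}).
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Ad (a), (b). For $|z|\leq1$, both follow from Taylor's formula. For $|z|\geq1$, they follow from \ref{H1}, \eqref{eq:Fprime} and $\max\{1,q-1\}\leq p$.

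Ad (c). The gradient of $A\mapsto F_{A}(z)$ is $F'(A+z)-F'(A)-F''(A)z$, so (b) applies.

Ad (d). First let $|A|\leq M$ and put $W(z):=V(A+z)-V(A)-\langle V'(A),z\rangle$. Since $V''$ is positive definite everywhere, $cW(z)\geq|z|^{2}$ for $|z|\leq1$. By convexity, $cW(z)\geq|z|$ for $|z|\geq1$. If $p>1$, then also $W(z)\geq\frac12|z|^{p}$ for $|z|\geq c$. Altogether, $cW\geq V$. Terms that are linear in $\nabla\varphi$ integrate to zero, so \ref{H2} gives, for some $\ell>0$,
\begin{align*}
\int_{\ball_{1}}F_{A}(\nabla\varphi)\dif x\geq\ell_{M}\int_{\ball_{1}}W(\nabla\varphi)\dif x\geq2\ell\int_{\ball_{1}}V(\nabla\varphi)\dif x.
\end{align*}
By (c), inequality \eqref{eq:sqc} follows for $|A|\leq M+\kappa$ with $\kappa:=\min\{1,\ell/c\}$. To obtain the ellipticity, apply \eqref{eq:sqc} to $\lambda\varphi$ with $\varphi\in\hold_{c}^{\infty}(\ball_{1})$, divide by $\lambda^{2}$ and let $\lambda\to0$.
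\end{proof}

\section{Proof of Theorems~\ref{thm:1} and~\ref{thm:2}}\label{sec:proof}
\subsection{Energy comparison with an $\A$-harmonic map}
With $\gamma$ from \eqref{eq:gamma}, we put
\begin{align*}
\beta:=\frac{1-\gamma}{10(n+1)}\in\Big(0,\frac15\Big).
\end{align*}

\begin{proposition}[Comparison]\label{prop:compare}
There is $\varepsilon_{0}\in(0,1)$, depending only on the data, with the following property. Let $u$ be a limit of almost minimizers on $\ball_{r}(x)$, and suppose that
\begin{align}\label{eq:hyp}
|A|\leq M+\kappa,\qquad\fint_{\ball_{r}(x)}V(Du-A)\leq E,\qquad0<E\leq\varepsilon_{0}.
\end{align}
Then there is an $F''(A)$-harmonic map $h$ on $\ball_{r/2}(x)$ such that
\begin{align}\label{eq:compare}
\fint_{\ball_{r/2}(x)}V(Du-A-\nabla h)\leq c\,E^{1+\beta}.
\end{align}
\end{proposition}

\begin{proof}
After rescaling, $\ball_{r}(x)=\ball_{1}$. Let $u_{j},\delta_{j}$ be as in Definition~\ref{def:limit}, and put $v(y):=u(y)-Ay$, $v_{j}(y):=u_{j}(y)-Ay$ and $\A:=F''(A)$.

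\emph{Step 1. The comparison map.} Let $\rho:=E^{1/(10(n+1))}$, which is at most $\frac1{16}$ if $\varepsilon_{0}$ is small. Take $t$ and $\xi_{j}$ from Lemma~\ref{lem:layer}. By Lemma~\ref{lem:linear}\,(a), there is an $\A$-harmonic map $h$ on $\ball_{t}$ with $h=\eta_{\rho}*v$ on $\partial\ball_{t}$. Since $|Dv|(\ball_{1})\leq c\sqrt{E}$ by \eqref{eq:sqrt}, it satisfies
\begin{align}\label{eq:s}
s:=\|\nabla h\|_{\lebe^{\infty}(\ball_{t})}\leq c\,\rho^{-n-1}|Dv|(\ball_{1})\leq c\,E^{2/5}.
\end{align}
We may thus assume $s\leq1$, so that $H:=A+\nabla h$ satisfies $|H|\leq M+2$. On $\ball_{t}$, define $\varphi_{j}:=v_{j}-h$. Then
\begin{align}\label{eq:traces}
\nabla u_{j}=H+\nabla\varphi_{j},\qquad\xi_{j}-\varphi_{j}\in\sobo_{0}^{1,q}(\ball_{t}).
\end{align}
We abbreviate
\begin{align*}
X_{j}:=\int_{\ball_{t}}V(\nabla\varphi_{j})\dif y<\infty,\qquad Y_{j}:=\int_{\ball_{1}}V_{q}(\nabla\xi_{j})\dif y.
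\end{align*}

\emph{Step 2. Quasiconvexity.} By \eqref{eq:traces}, the map that equals $\varphi_{j}$ in $\ball_{t}$ and $\xi_{j}$ in $\ball_{1}\setminus\ball_{t}$ belongs to $\sobo_{0}^{1,q}(\ball_{1})$. We insert it into \eqref{eq:sqc} and then use Lemma~\ref{lem:shift}\,(a) and (c) to get
\begin{align}\label{eq:lower}
\ell X_{j}\leq\int_{\ball_{t}}F_{A}(\nabla\varphi_{j})\dif y+cY_{j}\leq\int_{\ball_{t}}F_{H}(\nabla\varphi_{j})\dif y+csX_{j}+cY_{j}.
\end{align}

\emph{Step 3. Minimality.} Testing \eqref{eq:almost} with $\xi_{j}-\varphi_{j}$, extended by zero outside $\ball_{t}$, gives
\begin{align*}
\int_{\ball_{t}}F(H+\nabla\varphi_{j})\dif y\leq\int_{\ball_{t}}F(H+\nabla\xi_{j})\dif y+\delta_{j}.
\end{align*}
By the definition of $F_{H}$, this is the same as
\begin{align*}
\int_{\ball_{t}}F_{H}(\nabla\varphi_{j})\dif y\leq\int_{\ball_{t}}F_{H}(\nabla\xi_{j})\dif y+\int_{\ball_{t}}\langle F'(H),\nabla(\xi_{j}-\varphi_{j})\rangle\dif y+\delta_{j}.
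\end{align*}
The first integral on the right is at most $cY_{j}$, by Lemma~\ref{lem:shift}\,(a). The field $F'(A)+\A\nabla h$ is bounded and divergence free, so by \eqref{eq:traces} we may subtract it from $F'(H)$ in the second integral. The remainder has modulus at most $cs^{2}$, by Lemma~\ref{lem:shift}\,(b). Moreover, \eqref{eq:V3} and $V\leq V_{q}$ give
\begin{align*}
s^{2}\int_{\ball_{t}}|\nabla\xi_{j}|+|\nabla\varphi_{j}|\dif y\leq cs\,(s^{2}+Y_{j}+X_{j}).
\end{align*}
Hence
\begin{align}\label{eq:upper}
\int_{\ball_{t}}F_{H}(\nabla\varphi_{j})\dif y\leq csX_{j}+cY_{j}+cs^{3}+\delta_{j}.
\end{align}

\emph{Step 4. Conclusion.} We combine \eqref{eq:lower} and \eqref{eq:upper}. By \eqref{eq:s}, the terms $csX_{j}$ can be absorbed if $\varepsilon_{0}$ is small, which leaves $X_{j}\leq c\,(Y_{j}+s^{3}+\delta_{j})$. Since $\varphi_{j}\to v-h$ in $\lebe^{1}(\ball_{t})$, we infer from \eqref{eq:lsc}, \eqref{eq:corrector} and \eqref{eq:s} that
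\begin{align*}
\int_{\ball_{t}}V(Dv-\nabla h)\leq\liminf_{j\to\infty}X_{j}\leq c\,(\rho^{1-\gamma}E+E^{6/5})\leq c\,E^{1+\beta}.
\end{align*}
As $t>\frac12$, this proves \eqref{eq:compare}.
\end{proof}

\subsection{Preliminary excess decay}
Note that $F'(\nabla u)$ is integrable for $u\in\X^{p}$, by Lemma~\ref{lem:shift}\,(b).

\begin{corollary}\label{cor:decay}
There is $c_{1}>0$, depending only on the data, such that the following hold in the situation of Proposition~\ref{prop:compare}.
\begin{enumerate}
\item There is a matrix $A'$ with $|A'-A|\leq c_{1}\sqrt{E}$ and
\begin{align*}
\fint_{\ball_{\theta r}(x)}V(Du-A')\leq c_{1}\big(\theta^{2}+\theta^{-n}E^{\beta}\big)E\qquad\text{for all }0<\theta\leq\tfrac14.
\end{align*}
\item $\big|\di\big(\eta_{r/2}*F'(\nabla u)\big)(x)\big|\leq c_{1}\,r^{-1}E^{(1+\beta)/2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:sqrt}, \eqref{eq:hyp} and \eqref{eq:compare},
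\begin{align}\label{eq:L1}
\fint_{\ball_{r/2}(x)}|Du-A|\leq c\sqrt{E},\qquad\fint_{\ball_{r/2}(x)}|Du-A-\nabla h|\leq c\,E^{(1+\beta)/2}.
\end{align}
Ad (a). By \eqref{eq:L1}, we have $\fint_{\ball_{r/2}(x)}|\nabla h|\dif y\leq c\sqrt{E}$. Lemma~\ref{lem:linear}\,(b) then gives $|\nabla h(x)|\leq c\sqrt{E}$, and $|\nabla h-\nabla h(x)|\leq c\,\theta\sqrt{E}$ on $\ball_{\theta r}(x)$. With $A':=A+\nabla h(x)$, \eqref{eq:V1} and \eqref{eq:compare} yield
\begin{align*}
\fint_{\ball_{\theta r}(x)}V(Du-A')\leq c\,\theta^{-n}E^{1+\beta}+c\,V(c\,\theta\sqrt{E})\leq c\,(\theta^{-n}E^{\beta}+\theta^{2})E.
\end{align*}
Ad (b). On $\ball_{r/2}(x)$, write $F'(\nabla u)=F'(A)+F''(A)\nabla h+G$. The first two terms are divergence free, so the quantity in (b) is at most $cr^{-1}\fint_{\ball_{r/2}(x)}|G|\dif y$. By Lemma~\ref{lem:shift}\,(b),
\begin{align*}
|G|\leq c\,V(\nabla u-A)+c\,|\nabla u-A-\nabla h|.
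\end{align*}
Now \eqref{eq:hyp} and \eqref{eq:L1} bound the average of $|G|$ by $cE+cE^{(1+\beta)/2}\leq cE^{(1+\beta)/2}$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:1} and~\ref{thm:2}}
We divide the proof into five steps.

\emph{Step 1. Choice of constants.} Put $\alpha:=\frac{2}{2+\beta}$, so that $\alpha<1<\alpha(1+\beta)$. Choose first $\theta\in(0,\frac14]$ and then $\varepsilon\in(0,\varepsilon_{0}]$ such that
\begin{align}\label{eq:choice}
c_{1}\theta^{2}\leq\tfrac12\theta^{2\alpha},\qquad c_{1}\theta^{-n}\varepsilon^{\beta}\leq\tfrac12\theta^{2\alpha},\qquad\frac{c_{1}\sqrt{\varepsilon}}{1-\theta^{\alpha}}\leq\kappa.
\end{align}
Given $x_{0}\in\Omega$, take $\omega$ from Definition~\ref{def:min} and set $R_{0}:=\dist(x_{0},\partial\omega)$. Let $0<R<R_{0}$ satisfy \eqref{eq:small}, and put $A_{0}:=(Du)_{\ball_{R}(x_{0})}$. By Lemma~\ref{lem:almost}, $u$ is a limit of almost minimizers on $\ball_{R}(x_{0})$. From $V(z)\leq c(|z|+|z|^{p})$ and H\"older's inequality we get
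\begin{align}\label{eq:start}
\fint_{\ball_{R}(x_{0})}V(Du-A_{0})\leq c\,(\varepsilon_{M}^{1/p}+\varepsilon_{M})\leq2^{-n}\varepsilon,
\end{align}
provided $\varepsilon_{M}$ is small in terms of the data. This fixes $\varepsilon_{M}$.

\emph{Step 2. Iteration.} Let $r_{k}:=\frac12\theta^{k}R$ and $E_{k}:=\theta^{2\alpha k}\varepsilon$. We claim that for every $x\in\ball_{R/2}(x_{0})$ and $k\geq0$ there is a matrix $A_{k}=A_{k}(x)$ with
\begin{align}\label{eq:iterate}
|A_{k}|\leq M+c_{1}\sum_{0\leq i<k}\sqrt{E_{i}}\leq M+\kappa,\qquad\fint_{\ball_{r_{k}}(x)}V(Du-A_{k})\leq E_{k}.
\end{align}
For $k=0$ this follows from \eqref{eq:start}. If \eqref{eq:iterate} holds for some $k$, then Corollary~\ref{cor:decay}\,(a) applies on $\ball_{r_{k}}(x)$ with $A=A_{k}$ and $E=E_{k}$. By \eqref{eq:choice}, the matrix $A_{k+1}:=A'$ satisfies \eqref{eq:iterate} for $k+1$.

\emph{Step 3. H\"older continuity of the gradient.} By \eqref{eq:iterate} and \eqref{eq:sqrt},
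\begin{align*}
\fint_{\ball_{r_{k}}(x)}|Du-A_{k}(x)|\leq c\,(r_{k}/R)^{\alpha}\qquad\text{for all }x\in\ball_{R/2}(x_{0}),\ k\geq0.
\end{align*}
In particular, $|Du|(\ball_{r}(x))\leq cr^{n}$ for all such $x$ and all $r\leq R/2$, so that $D^{s}u=0$ in $\ball_{R/2}(x_{0})$. Moreover, the mean oscillation of $\nabla u$ on $\ball_{r}(x)$ is at most $c(r/R)^{\alpha}$. Campanato's characterisation of H\"older continuity \cite[Ch.~5]{GM} gives $u\in\hold_{\loc}^{1,\alpha}(\ball_{R/2}(x_{0}))$. Finally, $\nabla u(x)=\lim_{k}A_{k}(x)$, and so $|\nabla u|\leq M+\kappa$ on this ball.

\emph{Step 4. The Euler-Lagrange system and smoothness.} By \eqref{eq:iterate} and Corollary~\ref{cor:decay}\,(b),
\begin{align*}
\sup_{\ball_{R/2}(x_{0})}\big|\di\big(\eta_{r_{k}/2}*F'(\nabla u)\big)\big|\leq c_{1}r_{k}^{-1}E_{k}^{(1+\beta)/2}\leq\frac{c}{R}\,\theta^{k(\alpha(1+\beta)-1)}\longrightarrow0
\end{align*}
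as $k\to\infty$. Since $\eta_{r_{k}/2}*F'(\nabla u)\to F'(\nabla u)$ in $\lebe^{1}(\ball_{R/2}(x_{0}))$, we conclude that $\di F'(\nabla u)=0$ in $\ball_{R/2}(x_{0})$. By Step 3 and Lemma~\ref{lem:shift}\,(d), $F''(\nabla u)$ is $\ell$-elliptic there. Lemma~\ref{lem:linear}\,(c) now gives $u\in\hold^{\infty}(\ball_{R/2}(x_{0});\R^{N})$.

\emph{Step 5. The singular set.} Suppose that $x_{0}$ does not belong to the right-hand side of \eqref{eq:sing}, and choose $M>\limsup_{r\searrow0}|(Du)_{\ball_{r}(x_{0})}|$. Then \eqref{eq:small} holds for some $R<R_{0}$, and hence $x_{0}\notin\Sigma_{u}$. Conversely, if $u$ is smooth near $x_{0}$, then $\mathbf{E}_{p}[u;x_{0},r]\to0$ and $(Du)_{\ball_{r}(x_{0})}\to\nabla u(x_{0})$ as $r\searrow0$. This proves \eqref{eq:sing}. By the differentiation theorem for measures, the last two limits also hold at $\Leb$-almost every $x_{0}\in\Omega$. Therefore $\Leb(\Sigma_{u})=0$, and both theorems are proved.\qed

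\end{document}
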